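\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Rank}{\operatorname{Rank}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\op}[1]{\left\|#1\right\|_{\mathcal L(\cH,Q)}}

\title{Non-consistent approximations of self-adjoint eigenproblems\\
in the presence of spectral pollution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canc\`es, Ehrlacher and Maday proved that non-consistent approximations of a discrete
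eigenvalue converge twice as fast as the eigenvectors, under two hypotheses which exclude
spectral pollution. We remove both hypotheses. For a fixed operator, we obtain optimal
estimates which contain theirs. For a family $A+tB$, with $B$ relatively compact, we show
that the doubled rate survives arbitrary pollution, up to a factor $1/\theta$ and a
logarithm, outside a set of coupling constants of measure $\theta$. The bound does not
involve the number of spurious eigenvalues, and neither loss can be avoided. The results
apply to supercells that are incommensurate with the crystal.
\end{abstract}

\section{Introduction}

We study the accuracy with which a variational discretization approximates a discrete
eigenvalue of a self-adjoint operator when spurious eigenvalues lie nearby.

The guiding example is the Schr\"odinger operator
$$
-\Delta+V_{\rm per}+tW
$$
on $L^2(\R^d)$, where $V_{\rm per}$ is periodic and $tW$ models a defect of strength $t$.
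The defect may create eigenvalues in the gaps of the essential spectrum. Finite elements on
a large box, and supercells which do not fit the lattice, also produce eigenvalues in these
gaps that approximate no point of the spectrum \cite{BL,CEM1}. This is spectral pollution;
see \cite{BBL,DP,LS} for the general theory.

Let $A$ be self-adjoint on a Hilbert space with scalar product $m$, and let $a$ be its
form. We consider discrete problems
\begin{equation}\label{eq:disc}
\left\{\begin{array}{l}
\text{find }(\psi_n,\lambda_n)\in (X_n\setminus\{0\})\times\R\text{ such that}\\
\forall v\in X_n,\quad a_n(v,\psi_n)=\lambda_n m_n(v,\psi_n),
\end{array}\right.
\end{equation}
where $a_n$ and $m_n$ may differ from $a$ and $m$. Let $\lambda$ be a discrete eigenvalue of
multiplicity $q$. Under stability and weak consistency assumptions, Canc\`es, Ehrlacher and
Maday \cite[Theorem~3.1]{CEM2} show that $\lambda$ is a limit of eigenvalues of
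\eqref{eq:disc}. Their rates require two more hypotheses:
\begin{itemize}
\item[(B1)] in some neighborhood of $\lambda$, the discrete spectra accumulate only at
$\lambda$;
\item[(B2)] for large $n$, exactly $q$ eigenvalues of \eqref{eq:disc} lie near $\lambda$.
\end{itemize}
The eigenvector error is then $O(\eta_n)$ and the eigenvalue error is $O(\eta_n^2+\cS_n)$.
Here $\eta_n$ is the approximation and consistency error on the eigenspace, and $\cS_n$ is
the part of it due to numerical integration.

When there is pollution, the available remedies change the computation. For semibounded
operators and consistent discretizations, Strauss \cite{Strauss} filters the Galerkin
spectral subspace, and Hinchcliffe and Strauss \cite{HS} obtain superconvergence by adding a
dissipative term. For matrices, Shao \cite{Shao} randomizes the Rayleigh--Ritz procedure.
For the unmodified problem, the classical quadratic bounds and the convergence of Ritz
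vectors rely on separation from the other eigenvalues \cite{JS,Kato49,Mathias}. Without it,
interior Ritz values may be only first order accurate (see \cite[Example~1]{Shao}).

We keep problem \eqref{eq:disc} unchanged and assume neither (B1) nor (B2).
Theorem~\ref{th:fixed} gives the optimal estimates for a fixed operator. It contains
\cite[Theorem~3.1]{CEM2}, and its proof adapts the classical residual arguments just cited.
Our main result is Theorem~\ref{th:main}: along a family $A+tB$, the loss of the doubled
rate is confined to a small set of values of $t$, however many spurious eigenvalues there
are. No semiboundedness is required. We know of no earlier estimate of this kind, even for
the standard Galerkin method.

The proof starts from the known fact that spurious modes converge weakly to zero, and so do
not feel a relatively compact perturbation \cite{BBL,DP,LS}. As $t$ varies, the true
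eigenvalue therefore crosses the spurious ones transversally. This allows us to use
spectral averaging \cite{SW}, in the form of a weak $L^1$ bound for resolvents like that of
\cite{AENSS}.

Section~\ref{sec:setting} describes the setting. The results are stated in
Section~\ref{sec:results} and proved in Sections~\ref{sec:prooffixed}
and~\ref{sec:proofmain}. Section~\ref{sec:supercell} treats the supercell method, and
Section~\ref{sec:examples} establishes optimality. The classical results we use are
recalled in the Appendix.

\section{Approximations of a self-adjoint operator}\label{sec:setting}

\subsection{Some notation}

Let $A$ be self-adjoint on a separable complex Hilbert space $\cH$, with scalar product $m$
and norm $\|\cdot\|$. Forms are antilinear in the first variable; real problems are covered
by complexification. We set $Q=D(|A|^{1/2})$ and
$\|\phi\|_Q^2=\|\phi\|^2+\||A|^{1/2}\phi\|^2$.

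An approximation of $A$ is a sequence $(X_n,a_n,m_n)$, where $X_n\subset Q$ has finite
dimension, $a_n$ is a Hermitian form on $X_n$, and $m_n$ is a scalar product on $X_n$, with
norm $|\cdot|_n$. The orthogonal projections onto $X_n$ in $Q$ and in $\cH$ are $\Pi_n$ and
$\Pi_n^\cH$. We define an operator $T_n$ and a Hilbert norm $\|\cdot\|_*$ on $X_n$ by
$$
m_n(v,T_nw)=a_n(v,w),\qquad
\|f\|_*=\sup_{v\in X_n\setminus\{0\}}\frac{|m_n(v,f)|}{\|v\|_Q}.
$$
The operator $T_n$ is self-adjoint for $m_n$, and \eqref{eq:disc} is its eigenvalue problem.
The letters $C,c$ denote positive constants independent of $n$.

\subsection{Assumptions on the approximation}

We assume that there are $\gamma,\Gamma>0$ such that:
\begin{itemize}
\item[(A1)] $\|\phi-\Pi_n\phi\|_Q\to0$ for every $\phi\in Q$;
\item[(A2)] $\gamma\|w\|^2\le|w|_n^2\le\Gamma\|w\|^2$ and
$|a_n(v,w)|\le\Gamma\|v\|_Q\|w\|_Q$ for $v,w\in X_n$;
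\item[(A3)] $\|w\|_Q\le\Gamma(\|T_nw\|_*+|w|_n)$ for $w\in X_n$;
\item[(A4)] there are Hermitian forms $\widetilde a_n,\widetilde m_n$ on $Q$, and seminorms
$r_n,s_n\le\Gamma\|\cdot\|_Q$ tending pointwise to zero, such that for $\phi,\psi\in Q$ and
$v\in X_n$,
$$
|(a-\widetilde a_n)(\phi,\psi)|\le r_n(\phi)r_n(\psi),\qquad
|(a_n-\widetilde a_n)(v,\Pi_n\phi)|\le s_n(\phi)\|v\|_Q,
$$
and likewise for $(m,\widetilde m_n,m_n)$.
\end{itemize}
These conditions follow from those with the same names in \cite{CEM2}. For (A3), apply the
inf-sup condition of \cite{CEM2} to the compact set $\{i\}$. For (A4), take
$r_n=r_n^a+r_n^m$ and $s_n=s_n^a+s_n^m$. We write
$$
e_n(\phi)=\|\phi-\Pi_n\phi\|_Q+r_n(\phi)+s_n(\phi).
$$
These seminorms are equicontinuous, so they tend to zero uniformly on compact subsets
of $Q$.

\section{Abstract convergence results}\label{sec:results}

\subsection{The case of a fixed operator}

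Let $\lambda\in\sigma_{\rm d}(A)$ have multiplicity $q$ and spectral projection $\cP$. Set
\begin{equation}\label{eq:eta}
\eta_n=\sup_{\|\phi\|\le1}e_n(\cP\phi),\qquad \cS_n=\sup_{\|\phi\|\le1}s_n(\cP\phi).
\end{equation}
Let $d_{n,1}\le d_{n,2}\le\cdots$ be the distances from $\lambda$ to the eigenvalues of
$T_n$, counted with multiplicity, with $d_{n,j}=\infty$ for $j>\dim X_n$. Thus $d_{n,q}$ is
the eigenvalue error. For $0<\delta\le1$, put
$$
P_n^\delta=\mathbf 1_{(\lambda-\delta,\lambda+\delta)}(T_n),\qquad
\cP_n^\delta=P_n^\delta\,\Pi_n^\cH .
$$
The eigenvector errors are
$$
\alpha_n^\delta=\op{(\cP-\cP_n^\delta)\cP},\qquad
\beta_n^\delta=\op{(\cP-\cP_n^\delta)\cP_n^\delta}.
$$

\begin{theorem}\label{th:fixed}
Assume (A1)--(A4). There is $C$ such that the following holds for $n$ large enough.

\smallskip\noindent{\bf 1. Eigenvectors.} For all $0<\delta\le1$,
\begin{equation}\label{eq:vec}
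\alpha_n^\delta\le C\frac{\eta_n}{\delta},\qquad\text{and}\qquad
\beta_n^\delta\le C\alpha_n^\delta\quad\text{if }\Rank\cP_n^\delta\le q.
\end{equation}
{\bf 2. Eigenvalues.} With $g_n=\min(1,d_{n,q+1})$,
\begin{equation}\label{eq:val}
d_{n,q}\le C\eta_n,\qquad\text{and}\qquad
d_{n,q}\le C\Big(\frac{\eta_n^2}{g_n}+\cS_n\Big)\quad\text{if }g_n>0.
\end{equation}
\end{theorem}

The first bound in \eqref{eq:vec} is the estimate that \cite{CEM2} derives from (B1), which
is therefore not needed. Under (B1)--(B2), $g_n$ is bounded below and the other estimates of
\cite[Theorem~3.1]{CEM2} follow. Both bounds in \eqref{eq:val} are attained
(Section~\ref{sec:ex1}).

\subsection{The case of a generic coupling constant}

Let $B$ be symmetric on $D(A)$, with $B(A-i)^{-1}$ compact, and let $A_z=A+zB$. The form $b$
of $B$ extends to a compact form on $Q$ (see the Appendix). We discretize it by Hermitian
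forms $b_n$ on $X_n$, define $B_n$ by $m_n(v,B_nw)=b_n(v,w)$, and set $T_n(z)=T_n+zB_n$. We
assume:
\begin{itemize}
\item[(A5)] $|b_n(v,w)|\le\Gamma\|v\|_Q\|w\|_Q$ on $X_n$; the inequalities of (A4) hold for
$(b,\widetilde b_n,b_n)$ with some Hermitian $\widetilde b_n$; and
$\|B_{n_k}y_k\|_*\to0$ whenever $n_k\to\infty$, $y_k\in X_{n_k}$ and
$y_k\rightharpoonup0$ in $Q$.
\end{itemize}
This holds automatically if $b_n=b$.

\begin{definition}
Let $t_0\in\R$ and let $\lambda_0\in\sigma_{\rm d}(A_{t_0})$ have multiplicity $q$. The pair
$(t_0,\lambda_0)$ is regular if, for $t$ near $t_0$, $\lambda_0$ continues as a single
eigenvalue $\lambda(t)$ of $A_t$ of multiplicity $q$, and $\lambda'(t_0)\ne0$.
\end{definition}

All but countably many pairs with $\lambda_0\notin\sigma(A)$ are regular
(Section~\ref{sec:proofcor}). Given a regular pair, fix a closed disc
$\D=\{|z-t_0|\le\rho\}$ near which $\lambda(z)$ and its Riesz projection $\cP(z)$ are
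holomorphic. For real $t\in\D$, we denote by $d_{n,j}(t)$, $\alpha_n^\delta(t)$,
$\cS_n(t)$, etc.\ the quantities above for $A_t$, $\lambda(t)$ and $T_n(t)$. The norm of $Q$
and the seminorms $e_n$ are kept fixed. Formula \eqref{eq:eta} defines $\eta_n(z)$ on all of
$\D$. Let
$$
\widehat\eta_n=\sup_{\D}\eta_n,\qquad \overline\eta_n=\sup_{\D\cap\R}\eta_n .
$$
Both tend to zero. Fix $p>1$, and let $\omega_n(t)$ be \emph{either} of the two functions
\begin{equation}\label{eq:omega}
\eta_n(t)^2\Big(\log_2\frac{2\widehat\eta_n}{\eta_n(t)}\Big)^p,
\qquad\qquad
\overline\eta_n^{\,2}\,\log_2\frac{2\widehat\eta_n}{\overline\eta_n},
\end{equation}
read as $0$ when the first factor vanishes. Finally, fix $\delta_0\in(0,1]$ and let
$\nu_n=\Rank P_n^{\delta_0}(t_0)$. This counts the true and the spurious eigenvalues near
$\lambda_0$.

\begin{theorem}\label{th:main}
Assume (A1)--(A5) and let $(t_0,\lambda_0)$ be regular. There are an open interval
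$J\ni t_0$ and constants $C,c,n_0$ with the following property. For every $n\ge n_0$ and
$\theta\in(0,1)$, there is a set $\cN_{n,\theta}$ of Lebesgue measure at most $\theta$ such
that the estimates below hold for all $t\in J\setminus\cN_{n,\theta}$.

\smallskip\noindent{\bf 1. Doubled rate for the eigenvalues.}
\begin{equation}\label{eq:mainval}
d_{n,q}(t)\le C\Big(\frac{\omega_n(t)}{\theta}+\cS_n(t)\Big).
\end{equation}
{\bf 2. Spectral concentration.} For all $0<\delta\le1$,
\begin{equation}\label{eq:mainconc}
\alpha_n^\delta(t)\le C\Big(\sqrt{\frac{\omega_n(t)}{\theta\delta}}
+\frac{\cS_n(t)}{\delta}\Big).
\end{equation}
{\bf 3. Separation from the spurious modes.} With $\delta_n=c\theta/\nu_n$,
\begin{equation}\label{eq:mainsep}
d_{n,q+1}(t)\ge\delta_n,\qquad
\alpha_n^{\delta_n}(t)+\beta_n^{\delta_n}(t)\le
\frac C\theta\Big(\sqrt{\nu_n\omega_n(t)}+\nu_n\cS_n(t)\Big).
\end{equation}
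\end{theorem}

Parts 1 and 2 do not involve $\nu_n$, so the spurious eigenvalues may fill the gap as
densely as they like. Since $\omega_n(t)\le C\widehat\eta_n^{\,2}$, the logarithm disappears
from any a priori bound that is uniform on $\D$. For instance, if
$\widehat\eta_n=O(h_n^k)$ and $\cS_n=0$, the eigenvalue error is $O(h_n^{2k}/\theta)$. The
first inequality of part 3 is an estimate of Wegner type \cite{Wegner}. If $\nu_n$ is
bounded, it combines with Theorem~\ref{th:fixed} to give all the estimates of \cite{CEM2}
for the window $\delta_n$, with constant $C/\theta$.

Section~\ref{sec:examples} shows that the factor $1/\theta$ in \eqref{eq:mainval} is
optimal, and that so is the single logarithm in the second function \eqref{eq:omega}. The
theorem does not locate $\cN_{n,\theta}$; at a prescribed $t$, nothing better than
\eqref{eq:val} is true in general.

\begin{corollary}\label{cor:ae}
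Assume (A1)--(A5) and let $p>1$. For almost every $t\in\R$ and every
$\lambda\in\sigma_{\rm d}(A_t)\setminus\sigma(A)$, of multiplicity $q$, there is $C$ such
that for $n$ large enough,
\begin{equation}\label{eq:ae}
d_{n,q}(t)\le C\big(n^p\,\eta_n(t)^2\,|\ln\eta_n(t)|^p+\cS_n(t)\big).
\end{equation}
\end{corollary}

If $\eta_n(t)$ decays at least geometrically, as with dyadic refinement, the first term is
$O(\eta_n(t)^2|\ln\eta_n(t)|^{2p})$.

\subsection{Standard Galerkin method}

Let $a_n=a$, $b_n=b$ and $m_n=m$. Then (A2), (A4) and (A5) hold with $r_n=s_n=0$. If $A$ is
semibounded, (A3) also holds, because
$$
\|w\|_Q^2\le C(|a(w,w)|+\|w\|^2)\le C\|w\|_Q(\|T_nw\|_*+\|w\|).
$$

\begin{corollary}
For the standard Galerkin approximation of a semibounded operator,
Theorems~\ref{th:fixed} and~\ref{th:main} and Corollary~\ref{cor:ae} hold under the sole
assumption (A1), with $\cS_n=0$ and $\eta_n=\op{(1-\Pi_n)\cP}$.
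\end{corollary}

\section{Proof of Theorem~\ref{th:fixed}}\label{sec:prooffixed}

\subsection{Two preliminary estimates}

Write $M=T_n-\lambda$ and $P=P_n^\delta$. By (A2), $\|f\|_*\le C|f|_n\le C\|f\|_Q$ on $X_n$.

\begin{lemma}\label{lem:calc}
For $0<\delta\le1$ and $f,v\in X_n$,
$$
\|Pf\|_Q\le C\|f\|_*,\qquad \|(1-P)v\|_Q\le C\delta^{-1}\|Mv\|_* .
$$
In particular $\op{\cP_n^\delta}$, $\alpha_n^\delta$ and $\beta_n^\delta$ are uniformly
bounded.
\end{lemma}

\begin{proof}
By (A3),
\begin{equation}\label{eq:garding}
\|w\|_Q\le C(\|Mw\|_*+|w|_n)\le C(|Mw|_n+|w|_n).
\end{equation}
If $g$ is a real function with $(1+|x|)|g(x)|\le\Lambda$, then
$\|g(M)f\|_Q\le C\Lambda|f|_n$. By duality, $|g(M)f|_n\le C\Lambda\|f\|_*$. Applying both
bounds to $g=\mathbf 1_{(-\delta,\delta)}$ and using $P=P^2$ gives the first claim.

Now take $g(x)=x^{-1}\mathbf 1_{|x|\ge\delta}$, so that $\Lambda=2/\delta$. The vector
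$w=(1-P)v=g(M)Mv$ satisfies $|w|_n\le C\delta^{-1}\|Mv\|_*$. By the first claim,
$\|Mw\|_*=\|(1-P)Mv\|_*\le C\|Mv\|_*$. We conclude with \eqref{eq:garding}.
\end{proof}

\begin{lemma}\label{lem:res}
For $\psi,\psi'\in\Ran\cP$,
\begin{align}
\|M\Pi_n\psi\|_*&\le Ce_n(\psi),\label{eq:res1}\\
|m_n(\Pi_n\psi',M\Pi_n\psi)|&\le C(\eta_n^2+\cS_n)\|\psi'\|\,\|\psi\|.\label{eq:res2}
\end{align}
\end{lemma}

\begin{proof}
We have $(a-\lambda m)(\cdot,\psi)=0$ and $r_n(\Pi_n\psi)\le Ce_n(\psi)$. Hence, by (A4),
for $v\in X_n$,
$$
\big|m_n(v,M\Pi_n\psi)-(a-\lambda m)(v,\Pi_n\psi-\psi)\big|
\le C\big(r_n(v)e_n(\psi)+s_n(\psi)\|v\|_Q\big).
$$
This gives \eqref{eq:res1}. For \eqref{eq:res2}, take $v=\Pi_n\psi'$. Then
$r_n(v)\le Ce_n(\psi')$, and $v$ may be replaced by $\Pi_n\psi'-\psi'$ in the form
$a-\lambda m$.
\end{proof}

\subsection{Proof of (\ref{eq:vec})}

For $\psi\in\Ran\cP$ we have
$(\cP-\cP_n^\delta)\psi=(1-\cP_n^\delta)(\psi-\Pi_n\psi)+(1-P)\Pi_n\psi$. Therefore
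\begin{equation}\label{eq:reduce}
\alpha_n^\delta\le C\eta_n+\sup_{\psi\in\Ran\cP,\ \|\psi\|=1}\|(1-P)\Pi_n\psi\|_Q .
\end{equation}
The two lemmas bound the supremum by $C\eta_n/\delta$.

If $\alpha_n^\delta\le1/2$, then $\|\cP_n^\delta\psi\|\ge\|\psi\|/2$ on $\Ran\cP$, so
\begin{equation}\label{eq:rank}
\alpha_n^\delta\le1/2\quad\Longrightarrow\quad\Rank\cP_n^\delta\ge q
\quad\Longrightarrow\quad d_{n,q}<\delta .
\end{equation}
If moreover $\Rank\cP_n^\delta\le q$, every $w\in\Ran\cP_n^\delta$ equals
$\cP_n^\delta\psi$ for some $\psi\in\Ran\cP$ with $\|\psi\|\le2\|w\|$. Then
$(\cP-\cP_n^\delta)w=(\cP-1)(w-\psi)$, which gives $\beta_n^\delta\le C\alpha_n^\delta$. If
$\alpha_n^\delta>1/2$, this inequality holds because $\beta_n^\delta$ is bounded.

\subsection{Proof of (\ref{eq:val})}

By \eqref{eq:vec} and \eqref{eq:rank}, $d_{n,q}<\delta$ whenever $2C\eta_n<\delta\le1$. This
is the first bound. It implies the second one when $g_n\le C_1\eta_n$, for any fixed $C_1$.

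Suppose $g_n>C_1\eta_n$ with $C_1$ large, and take $\delta=g_n$. Then $\Rank P\le q$. The
two lemmas give $\|P\Pi_n\psi\|\ge\|\psi\|/2$ on $\Ran\cP$, so $P\Pi_n$ is a bijection from
$\Ran\cP$ onto $\Ran P$. Let $w\in\Ran P$ satisfy $T_nw=\lambda_nw$ and $|w|_n=1$. Write
$w=Pu$, with $u=\Pi_n\psi$ and $\|\psi\|\le C$. Then
$$
\lambda_n-\lambda=m_n(Pu,Mu)=m_n(u,Mu)-m_n((1-P)u,Mu).
$$
The first term is $O(\eta_n^2+\cS_n)$. The second is bounded by
$\|(1-P)u\|_Q\|Mu\|_*\le C\eta_n^2/g_n$. \qed

\section{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:ae}}\label{sec:proofmain}

In this section, constants are also independent of $t$, $z$, $\delta$ and $\theta$, and $n$
is large.

\subsection{Uniformity in the coupling constant}\label{sec:unif}

For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for large $n$,
$$
\|B_ny\|_*\le\varepsilon\|y\|_Q+C_\varepsilon|y|_n\qquad(y\in X_n).
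$$
Otherwise there would be $n_k\to\infty$ and $y_k\in X_{n_k}$ with $\|y_k\|_Q=1$,
$\|y_k\|\to0$ and $\|B_{n_k}y_k\|_*>\varepsilon$. Then $y_k\rightharpoonup0$ in $Q$,
contrary to (A5).

Hence (A3) holds for $T_n(t)$, uniformly for $t$ in a bounded set, and so do (A2) and (A4)
up to constant factors. All the results of Section~\ref{sec:prooffixed} thus apply to any
discrete eigenvalue of any $A_t$. Along $\lambda(t)$, their constants are uniform on
$\D\cap\R$. The proof of \eqref{eq:res1} does not use symmetry, so it also applies to
complex $z\in\D$.

Changing $(B,b_n,t)$ into $(-B,-b_n,-t)$ if necessary, we assume $\lambda'(t_0)<0$. Let
$\cE=\Ran\cP(t_0)$ and, omitting the index $n$, set
$$
M(z)=T_n(z)-\lambda(z),\qquad U(z)=\Pi_n\cP(z)|_\cE,\qquad R(z)=M(z)U(z).
$$
For $z,z'\in\D$, $\xi\in\cE$ and $y\in X_n$,
\begin{equation}\label{eq:RM}
\|R(z)\xi\|_*\le C\eta_n(z)\|\xi\|,\qquad
\|(M(z)-M(z'))y\|_*\le C|z-z'|\,\|y\|_Q .
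\end{equation}
We move the true eigenvalue away from zero by setting
$$
F=U(t_0)U(t_0)^*,\qquad D(z)=M(z)+F,
$$
where the adjoint refers to $m$ on $\cE$ and to $m_n$ on $X_n$. The rank of $F$ is at most
$q$, and the $m_n$-adjoint of $D(z)$ is $D(\overline z)$.

\subsection{Transversality}

\begin{lemma}\label{lem:trans}
There are $\rho_1\in(0,\rho]$ and $c_0,C_0>0$ such that, for large $n$, for $z$ in the
half-disc $\D_+=\{|z-t_0|<\rho_1,\ \im z>0\}$ and for $y\in X_n$,
\begin{equation}\label{eq:trans}
\im m_n(y,D(z)y)\ge\im z\,\big(c_0\|y\|_Q^2-C_0\|D(z)y\|_*^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side equals $\im z\,(b_n(y,y)+\vartheta(z)|y|_n^2)$, where
$\vartheta(z)=-\im\lambda(z)/\im z$ tends to $-\lambda'(t_0)>0$ as $z\to t_0$. If the lemma
is false, there are $n=n_k\to\infty$, $z_k\to t_0$ and $y_k\in X_n$ with $\|y_k\|_Q=1$ and
\begin{equation}\label{eq:contra}
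b_n(y_k,y_k)+\vartheta(z_k)|y_k|_n^2+k\|D(z_k)y_k\|_*^2<1/k .
\end{equation}
The first two terms are bounded, so $\|D(z_k)y_k\|_*\to0$. After extraction,
$y_k\rightharpoonup y$ in $Q$.

For $\phi\in Q$, (A4) gives $|(a_n-a)(\Pi_n\phi,y_k)|\le Ce_n(\phi)$. With (A1), this yields
$a_n(\Pi_n\phi,y_k)\to a(\phi,y)$, and the same holds for $b_n$ and $m_n$. If $(\xi_j)$ is
an orthonormal basis of $\cE$, then
$$
m_n(\Pi_n\phi,Fy_k)=\sum_jm_n(\Pi_n\phi,\Pi_n\xi_j)\,m_n(\Pi_n\xi_j,y_k)
\longrightarrow m(\cP(t_0)\phi,y).
$$
Passing to the limit in $m_n(\Pi_n\phi,D(z_k)y_k)$, we get
$$
m\big((A_{t_0}-\lambda_0+\cP(t_0))\phi,\,y\big)=0\qquad(\phi\in D(A)).
$$
This operator maps $D(A)$ onto $\cH$, so $y=0$. By (A5), $\|B_ny_k\|_*\to0$, and hence
$b_n(y_k,y_k)\to0$. Now \eqref{eq:contra} forces $|y_k|_n\to0$. Every term on the right of
$$
T_ny_k=D(z_k)y_k-z_kB_ny_k+\lambda(z_k)y_k-Fy_k
$$
therefore tends to zero in $\|\cdot\|_*$. By (A3), $\|y_k\|_Q\to0$, a contradiction.
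\end{proof}

It follows that $D(z)$ is injective, hence invertible, on $\D_+$. Bounding the left-hand
side of \eqref{eq:trans} by $\|y\|_Q\|D(z)y\|_*$, we also find
\begin{equation}\label{eq:resolvent}
\|D(z)^{-1}f\|_Q\le C(\im z)^{-1}\|f\|_* .
\end{equation}

\subsection{Averaging over the coupling constant}

The next lemma is a local, maximal form of the weak $L^1$ bound of \cite{AENSS}. The use of
a determinant goes back to scattering theory \cite{BE,dB}. The point is that the constant
does not depend on $\dim X_n$.

\begin{lemma}\label{lem:avg}
Let $G$ be an operator on $(X_n,\|\cdot\|_*)$ of Hilbert--Schmidt norm at most $1$, and let
$\theta\in(0,1)$. For all real $t$ with $|t-t_0|<\rho_1/4$, outside a set of measure at most
$\theta/2$, the inequalities
\begin{align}
|m_n(Gx',D(t+i\delta)^{-1}Gx)|&\le C\theta^{-1}\|x'\|_*\|x\|_*,\label{eq:avg1}\\
\|D(t+i\delta)^{-1}Gx\|_Q^2&\le C(\theta\delta)^{-1}\|x\|_*^2\label{eq:avg2}
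\end{align}
hold for all $0<\delta\le\rho_1/4$ and $x,x'\in X_n$.
\end{lemma}

\begin{proof}
Define a holomorphic family of operators $K(z)$ on $(X_n,\|\cdot\|_*)$, $z\in\D_+$, by
$$
\langle x',K(z)x\rangle_*=C_0(z-t_0)\langle Gx',Gx\rangle_*-m_n(Gx',D(z)^{-1}Gx).
$$
Applying \eqref{eq:trans} to $y=D(z)^{-1}Gx$ gives
\begin{equation}\label{eq:herglotz}
\im\langle x,K(z)x\rangle_*\ge c_0\,\im z\,\|D(z)^{-1}Gx\|_Q^2\ge0 .
\end{equation}
Let $z_*=t_0+i\rho_1/2$. By \eqref{eq:resolvent}, $K(z_*)$ is the product of the adjoint of
$G$, an operator of norm at most $C$, and $G$. Its trace norm $\|K(z_*)\|_1$ is thus at most
$C$.

For $\Lambda>0$, the real part of $1-iK(z)/\Lambda$ is at least $1$, so all its singular
values are at least $1$. The function
$$
h(z)=\ln|\det(1-iK(z)/\Lambda)|
$$
is therefore harmonic on $\D_+$, and
$$
h(z)\ge\ln\|1-iK(z)/\Lambda\|\ge0,\qquad h(z_*)\le\|K(z_*)\|_1/\Lambda\le C/\Lambda .
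$$
If $\|K(z)\|>3\Lambda$, then $h(z)>\ln2$. By Lemma~\ref{lem:max}, the set of $t$ for which
this happens at some $z=t+i\delta$, $0<\delta\le\rho_1/4$, has measure at most $C/\Lambda$.
Choose $\Lambda=2C/\theta$. Outside this set, $\|K(t+i\delta)\|\le3\Lambda$ for all such
$\delta$. This gives \eqref{eq:avg1} and, through \eqref{eq:herglotz}, also
\eqref{eq:avg2}.
\end{proof}

The residual $R(t)$ depends on $t$, whereas $G$ must not. We use analyticity to factor it
through a single operator.

\begin{lemma}\label{lem:fact}
There is $G$ as in Lemma~\ref{lem:avg} such that, for real $t$ with $|t-t_0|\le\rho/2$ and
$\xi\in\cE$, one has $R(t)\xi=Gx$ with $\|x\|_*^2\le C\omega_n(t)\|\xi\|^2$.
\end{lemma}

\begin{proof}
Let $\|\xi\|=1$. If $\eta_n(t)=0$, take $x=0$; so suppose $\eta_n(t)>0$. Expand
$R(z)=\sum_{k\ge0}(z-t_0)^kR_k$. By \eqref{eq:RM} and Cauchy's estimates,
$\|R_k\xi\|_*\le C\widehat\eta_n\rho^{-k}$. Let $Z_k=\sum_{j\le k}\Ran R_j$ and
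$Z_{-1}=\{0\}$. Let $\pi_k$ be the orthogonal projection onto $Z_k\ominus Z_{k-1}$ for
$\|\cdot\|_*$. Then $\Rank\pi_k\le q$, and $\pi_kR_j=0$ for $j<k$. Consequently
$$
\|\pi_kR(t)\xi\|_*\le C\widehat\eta_n2^{-k},\qquad
\sum_k\|\pi_kR(t)\xi\|_*^2=\|R(t)\xi\|_*^2\le C\eta_n(t)^2 .
$$
Given positive weights with $\sum_k\gamma_k\le1/q$, set
$$
G=\sum_k\gamma_k^{1/2}\pi_k,\qquad x=\sum_k\gamma_k^{-1/2}\pi_kR(t)\xi .
$$
Then $Gx=R(t)\xi$, and $G$ has Hilbert--Schmidt norm at most $1$.

For the first function in \eqref{eq:omega}, take $\gamma_k=c(k+1)^{-p}$. Splitting the sum
at any integer $N\ge1$ gives
$$
\|x\|_*^2\le CN^p\big(\eta_n(t)^2+4^{-N}\widehat\eta_n^{\,2}\big),
$$
and we choose $N=\lceil\log_2(2\widehat\eta_n/\eta_n(t))\rceil$. For the second function,
take $N=\lceil\log_2(2\widehat\eta_n/\overline\eta_n)\rceil$ and
$\gamma_k=cN^{-1}\min(1,2^{N-k})$. The same splitting gives the last inequality with $N$ in
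place of $N^p$. In both cases the weights do not depend on $t$.
\end{proof}

\subsection{Proof of (\ref{eq:mainconc}) and (\ref{eq:mainval})}

Let $J=(t_0-\rho_2,t_0+\rho_2)$, where $\rho_2\le\min(1,\rho_1/4)$ is small and independent
of $n$. For $t\in J$, the map $\cP(t):\cE\to\Ran\cP(t)$ then has a uniformly bounded
inverse. Also, since $|(U(t)-U(t_0))\xi|_n\le C\rho_2\|\xi\|$, (A1) and (A2) give
\begin{equation}\label{eq:coer}
\re m_n(U(t)\xi,U(t_0)\xi)\ge\frac\gamma2\|\xi\|^2\qquad(\xi\in\cE).
\end{equation}

Apply Lemma~\ref{lem:avg} to the operator $G$ of Lemma~\ref{lem:fact}, and let $t\in J$ lie
outside the exceptional set. Put $\Theta=\omega_n(t)/\theta$, so that
$\Theta\ge\eta_n(t)^2$. For $0<\delta\le\rho_2$ and a unit vector $\xi\in\cE$, set
$$
z=t+i\delta,\qquad y=D(z)^{-1}R(t)\xi,\qquad v=U(t)\xi-y .
$$
The two lemmas give
\begin{equation}\label{eq:y}
\|y\|_Q\le C\sqrt{\Theta/\delta},\qquad
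|m_n(R(t)\xi',y)|\le C\Theta\|\xi'\|\quad(\xi'\in\cE).
\end{equation}
We show that $v$ has a small residual. Since $M(t)U(t)\xi=D(z)y$,
\begin{equation}\label{eq:Mv}
M(t)v=U(t_0)\xi'+f,\qquad\text{where }\ \xi'=U(t_0)^*y,\quad f=(M(z)-M(t))y .
\end{equation}
By \eqref{eq:RM} and \eqref{eq:y}, $\|f\|_*\le C\sqrt{\Theta\delta}$. To bound $\xi'$, test
\eqref{eq:Mv} against $U(t)\xi'$ and use the self-adjointness of $M(t)$:
$$
m_n(U(t)\xi',U(t_0)\xi')=m_n(U(t)\xi',R(t)\xi)-m_n(R(t)\xi',y)-m_n(U(t)\xi',f).
$$
We estimate the left-hand side by \eqref{eq:coer}, and the first two terms on the right by
\eqref{eq:res2} and \eqref{eq:y}. This gives
$\|\xi'\|\le C(\cS_n(t)+\Theta+\sqrt{\Theta\delta})$. By \eqref{eq:Mv}, $\|M(t)v\|_*$ obeys
the same bound.

Now $U(t)\xi=v+y$. Lemma~\ref{lem:calc}, \eqref{eq:y} and \eqref{eq:reduce} yield
$$
\alpha_n^\delta(t)\le C\Big(\frac{\cS_n(t)}\delta+\frac\Theta\delta
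+\sqrt{\frac\Theta\delta}\Big).
$$
The middle term can be dropped: it is at most the last one if $\Theta\le\delta$, and
otherwise we use $\alpha_n^\delta(t)\le C$. This proves \eqref{eq:mainconc} for
$\delta\le\rho_2$. For $\rho_2<\delta\le1$, it follows from \eqref{eq:vec}.

If $C_1$ is large, \eqref{eq:mainconc} and \eqref{eq:rank} show that $d_{n,q}(t)<\delta$
whenever $C_1(\Theta+\cS_n(t))<\delta\le1$. As $d_{n,q}(t)\le1$ by \eqref{eq:val}, this
proves \eqref{eq:mainval}.

\subsection{Proof of (\ref{eq:mainsep})}

Let $P_0=P_n^{\delta_0}(t_0)$. Its rank $\nu_n$ is at least $q$ by \eqref{eq:val}. Apply
Lemma~\ref{lem:avg} again, with $G=\nu_n^{-1/2}\pi$, where $\pi$ is the
$\|\cdot\|_*$-orthogonal projection onto $\Ran P_0$. Let $\cN_{n,\theta}$ be the union of
the two exceptional sets.

Suppose that $t\in J\setminus\cN_{n,\theta}$ and $d_{n,q+1}(t)<\delta\le\rho_2$. Since
$\Rank F\le q$, there is $y\in\Ran P_n^\delta(t)$ with $Fy=0$ and $|y|_n=1$. We have
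$\|y\|_Q\le C$ and $|M(t)y|_n\le\delta$. With $z=t+i\delta$, \eqref{eq:RM} gives
$$
\|D(\overline z)y\|_*\le C\delta,\qquad \|M(t_0)y\|_*\le C\rho_2 .
$$
By Lemma~\ref{lem:calc}, $|(1-P_0)y|_n\le C\rho_2/\delta_0$, with $C$ independent of
$\rho_2$. We choose $\rho_2$ so that this is at most $1/2$. Then \eqref{eq:avg2}, with
$x=\nu_n^{1/2}P_0y$, gives
$$
\frac34\le m_n(y,P_0y)=m_n\big(D(\overline z)y,\,D(z)^{-1}P_0y\big)
\le C\delta\sqrt{\frac{\nu_n}{\theta\delta}} .
$$
This is impossible for $\delta=\delta_n=c\theta/\nu_n$ if $c$ is small. Hence
$d_{n,q+1}(t)\ge\delta_n$, that is, $\Rank\cP_n^{\delta_n}(t)\le q$. The second part of
\eqref{eq:mainsep} follows from \eqref{eq:mainconc} and \eqref{eq:vec}. \qed

\subsection{Proof of Corollary~\ref{cor:ae}}\label{sec:proofcor}

Let $\Sigma=\{(t,\lambda)\in\R^2:\lambda\in\sigma_{\rm d}(A_t)\setminus\sigma(A)\}$. Near
each of its points, $\Sigma$ is a finite union of analytic graphs, disjoint and of constant
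multiplicity away from that point (see the Appendix). None of these functions is constant.
Indeed, $(t,\lambda)\in\Sigma$ implies that $-1/t$ is an eigenvalue of the compact operator
$B(A-\lambda)^{-1}$, and for fixed $\lambda$ this allows only countably many $t$.

The non-regular pairs are thus isolated in $\Sigma$, hence countable. The regular pairs are
covered by countably many arcs $\{(t,\lambda(t)):t\in J\}$ given by Theorem~\ref{th:main},
since these arcs contain neighborhoods of their centers in $\Sigma$. On each arc, take
$\theta=n^{-p}$ and the first function in \eqref{eq:omega}. By the Borel--Cantelli lemma,
almost every $t\in J$ lies in only finitely many of the sets $\cN_{n,n^{-p}}$. Since
$\widehat\eta_n\le1/2$ for large $n$, \eqref{eq:ae} follows from \eqref{eq:mainval}. \qed

\section{Application to the supercell method}\label{sec:supercell}

\subsection{Supercells of arbitrary size}

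Let $A=-\Delta+V_{\rm per}$ on $L^2(\R^d)$ and $B=W$. The potentials are real and bounded,
$V_{\rm per}$ is periodic, and $W(x)\to0$ as $|x|\to\infty$. Then $Q=H^1(\R^d)$, with an
equivalent norm. Let $\Gamma_L=(-L/2,L/2)^d$. Consider \emph{real} numbers $L_n\to\infty$
and integers $N_n$ with $N_n/L_n\to\infty$, and let
$$
Y_n={\rm Span}\{e^{2\pi ik\cdot x/L_n}:\ k\in\Z^d,\ |k|\le N_n\}.
$$
The supercell method computes the eigenvalues of $a_n+tb_n$ relative to $m_n$ on $Y_n$,
where
\begin{gather*}
a_n(u,v)=\int_{\Gamma_{L_n}}\big(\nabla\overline u\cdot\nabla v
+V_{\rm per}\overline uv\big),\\
b_n(u,v)=\int_{\Gamma_{L_n}}W\overline uv,\qquad
m_n(u,v)=\int_{\Gamma_{L_n}}\overline uv .
\end{gather*}
In \cite[Theorem~5.1]{CEM2}, the supercell is a period cell of $V_{\rm per}$, which rules
out pollution. We assume no relation between $L_n$ and the lattice.

\begin{theorem}\label{th:supercell}
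Let $\lambda\in\sigma_{\rm d}(A+tW)$ have multiplicity $q$. Let $r\ge2$ and $\kappa>0$ be
such that its eigenfunctions $\psi$ belong to $H^r(\R^d)$ and satisfy
$\|\psi\|_{H^1(\R^d\setminus\Gamma_L)}=O(e^{-\kappa L})$. Set
$\epsilon_n=e^{-\kappa L_n}+(L_n/N_n)^{r-1}$.

\smallskip\noindent{\bf 1. Every coupling constant.} For large $n$,
$d_{n,q}(t)\le C\epsilon_n$.

\smallskip\noindent{\bf 2. Almost every coupling constant.} Let $p>1$. If $t$ lies outside a
null set, which does not depend on $\lambda$, $r$ or $\kappa$, then for large $n$,
$$
d_{n,q}(t)\le Cn^p\,\epsilon_n^2\,|\ln\epsilon_n|^p .
$$
\end{theorem}

One can always take $r=2$ and some $\kappa>0$ \cite[Sections~C.2--C.3]{Simon}. For example,
let the lattice be $\Z^d$, let $L_n=n+1/2$, and let $N_n$ be so large that the first term of
$\epsilon_n$ dominates. For almost every $t$, the error is then
$O(L_n^{2p}e^{-2\kappa L_n})$.

\subsection{Proof of Theorem~\ref{th:supercell}}

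We embed $Y_n$ in $H^1(\R^d)$ by a cut-off, following \cite{CEM2}. Write $L=L_n\ge5$. Let
$\chi$ and $\zeta$ be smooth functions whose derivatives of each order are bounded uniformly
in $L$. We require $\chi=1$ on $\Gamma_L$ and $\zeta=1$ on $\Gamma_{L-4}$, with supports in
$\Gamma_{L+2}$ and $\Gamma_{L-2}$ respectively. Replacing $Y_n$ by $X_n=\chi Y_n$ does not
change the discrete eigenvalues. For $L\Z^d$-periodic $u$,
$$
\|\chi u\|_{H^k(\R^d)}\le C\|u\|_{H^k(\Gamma_L)}\qquad(k=0,1).
$$
This gives (A2). It also gives $\|w\|_Q^2\le C(|a_n(w,w)|+|w|_n^2)$ on $X_n$, hence (A3).

The discrete forms are defined on all of $H^1(\R^d)$, and we take them as
$\widetilde a_n,\widetilde b_n,\widetilde m_n$. The inequalities of (A4) then hold for the
three forms, with $s_n=0$ and $r_n=C\|\cdot\|_{H^1(\R^d\setminus\Gamma_L)}$. Moreover
$\|B_ny\|_*\le C\|Wy\|_{L^2}$, and $W$ is compact from $H^1$ to $L^2$, so (A5) holds.

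Let $\phi\in H^r(\R^d)$ and let $\phi_L$ be the periodic extension of $\zeta\phi$, so that
$\chi\phi_L=\zeta\phi$. If $u\in Y_n$ is the Fourier truncation of $\phi_L$, then
\begin{align*}
\|\phi-\chi u\|_{H^1(\R^d)}
&\le\|(1-\zeta)\phi\|_{H^1(\R^d)}+C\|\phi_L-u\|_{H^1(\Gamma_L)}\\
&\le C\|\phi\|_{H^1(\R^d\setminus\Gamma_{L-4})}+C(L/N_n)^{r-1}\|\phi\|_{H^r(\R^d)}.
\end{align*}
This proves (A1) by density, and also $\eta_n(t)\le C\epsilon_n$. Finally,
$\sigma(A)=\sigma_{\rm ess}(A)=\sigma_{\rm ess}(A_t)$, so $\lambda\notin\sigma(A)$. The two
claims follow from \eqref{eq:val}, Section~\ref{sec:unif} and Corollary~\ref{cor:ae}. \qed

\section{Optimality of the estimates}\label{sec:examples}

Both examples are standard Galerkin approximations of bounded operators. Let
$\cH=\cH_0\oplus\bigoplus_{k\ge1}\C^2$. The operator $A$ acts as $A^0$ on $\cH_0$ and as
${\rm diag}(5,-5)$ on each block $\C^2$, and $B$ acts on $\cH_0$ only.

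Take a finite dimensional $Y\subset\cH_0$, finitely many linear forms $\ell_j$ on $Y$, and
numbers $\mu_j\in(-5,5)$. In distinct blocks beyond the first $n$, choose orthonormal bases
$(u_j,v_j)$ with
$$
a(u_j,u_j)=-\mu_j,\qquad a(v_j,v_j)=\mu_j,\qquad a(u_j,v_j)=\sqrt{25-\mu_j^2}.
$$
Let $X_n$ be spanned by the first $n$ blocks, the $v_j$, and the vectors
$x+\sum_j\ell_j(x)u_j$ with $x\in Y$. Let $\tau$ be a Galerkin eigenvalue of $A_t$ different
from $\pm5$ and from the $\mu_j$. Eliminating the components along the $v_j$, we find
$x\in Y\setminus\{0\}$ with
\begin{equation}\label{eq:schur}
m\big(x',(A^0+tB-\tau)x\big)
+(25-\tau^2)\sum_j\frac{\overline{\ell_j(x')}\,\ell_j(x)}{\tau-\mu_j}=0\qquad(x'\in Y).
\end{equation}

\subsection{The bounds (\ref{eq:val}) and the factor $1/\theta$}\label{sec:ex1}

This is a version of the usual matrix example \cite[Example~1]{Shao}. Take $\cH_0=Y=\C$,
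$A^0=0$, $B=1$, and a single form $\ell(x)=\varepsilon x$, with $\mu=0$ and
$\varepsilon=1/n$. Then $\lambda(t)=t$, and $\eta_n(z)$ is independent of $z$ and comparable
to $\varepsilon$. The two Galerkin eigenvalues other than $\pm5$ are the roots of
$(1+\varepsilon^2)\tau^2-t\tau-25\varepsilon^2$. For $|t|\le1$ and large $n$,
$$
d_{n,1}(t)\,d_{n,2}(t)=\frac{(25-t^2)\varepsilon^2}{1+\varepsilon^2},\qquad
d_{n,2}(t)\le C(|t|+\varepsilon).
$$
Thus the second bound in \eqref{eq:val} is attained. At $t=0$, (B1) holds and
$d_{n,1}\ge c\eta_n$, so the first bound is attained too. For $\varepsilon\le\theta<1$, we
have $d_{n,1}(t)\ge c\,\omega_n(t)/\theta$ on $[-\theta,\theta]$. The dependence on $\theta$
in \eqref{eq:mainval} is therefore optimal.

\subsection{The logarithm}

Take $\cH_0=\ell^2(\{0,1,\dots\})$ and $(A^0x)_k=x_{k-1}+x_{k+1}$, with $x_{-1}=0$. Let $B$
be the projection onto the coordinate $k=0$. For $t\in(2,3)$, $\lambda(t)=t+1/t$ is a simple
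eigenvalue with eigenvector $(t^{-k})_{k\ge0}$, and $3/4<\lambda'(t)<8/9$. Let
$\varepsilon=10^{-10n}$, and let $Y$ consist of the vectors supported in $k\le100n$. The
truncation $\psi\in Y$ of the eigenvector differs from it by $O(\varepsilon^3)$.

Let $\mathsf T_k$ be the Chebyshev polynomials and $\zeta_j$ the zeros of $\mathsf T_n$. The
Lagrange polynomials at these nodes are
$$
p_j(\zeta)=\frac1n\Big(1+2\sum_{k=1}^{n-1}\mathsf T_k(\zeta_j)\mathsf T_k(\zeta)\Big)
=\sum_{k<n}p_{j,k}\zeta^k .
$$
Discrete orthogonality gives $\sum_jp_j^2\le2$ on $[-1,1]$. The formula also gives
$\sum_k|p_{j,k}|\le2\cdot3^n$, and $|p_j'|\le Cn$ on $[1/3,1/2]$. Keep only the indices with
$t_j=1/\zeta_j\in(2,3)$; the spacing of these points is comparable to $1/n$. Set
$$
\mu_j=\lambda(t_j),\qquad \ell_j(x)=\varepsilon\sum_kp_{j,k}x_k .
$$
Then $\sum_j\|\ell_j\|^2\le4n9^n\varepsilon^2\to0$, so (A1) holds. Since
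$\ell_j(\psi)=\varepsilon p_j(1/t)$, we have $\eta_n(t)\le C\varepsilon$ on $(2,3)$.

Fix a small $\sigma>0$, and let $t\in(2,3)$ satisfy $\sigma/n\le|t-t_j|\le2\sigma/n$ for
some $j$. Then $p_j(1/t)\ge1/2$. Suppose that $\tau$ is a Galerkin eigenvalue with
$|\tau-\lambda(t)|\le\varepsilon$. For large $n$,
$$
\frac{\sigma}{2n}\le|\tau-\mu_j|\le\frac{2\sigma}n,\qquad
|\tau-\mu_i|\ge\frac{c_1}n\quad(i\ne j),
$$
with $c_1$ independent of $\sigma$. The second term of \eqref{eq:schur} is then the form of
a Hermitian operator $H$ on $Y$, with
$\|H\|\le C\sigma^{-1}n^29^n\varepsilon^2\le\varepsilon^{3/2}$.

The compression of $A^0+tB$ to $Y$ has at most one eigenvalue above $2$, and $\psi$ is an
approximate eigenvector of it for $\lambda(t)$, with residual $O(\varepsilon^3)$. After
rescaling, the vector $x$ in \eqref{eq:schur} is therefore $\psi+O(\varepsilon^{3/2})$.
Taking $x'=\psi$, we obtain
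$$
(\tau-\lambda(t))\,m(\psi,x)=m(\psi,H\psi)+O(\varepsilon^3),
$$
where
$$
|m(\psi,H\psi)|\ge(25-\tau^2)\,\varepsilon^2\Big(\frac{n}{8\sigma}-\frac{2n}{c_1}\Big).
$$
For $\sigma$ small, this gives $|\tau-\lambda(t)|\ge cn\varepsilon^2$. Hence
$$
d_{n,1}(t)\ge c\,\varepsilon^2|\ln\varepsilon|
$$
on a set which meets any fixed interval $J\subset(2,3)$ in measure at least $c|J|$, for
large $n$. Choose $\D$ with $\D\cap\R\subset(2,3)$. The second function in \eqref{eq:omega}
is then $O(\varepsilon^2|\ln\varepsilon|)$, so \eqref{eq:mainval} is attained for small
fixed $\theta$. The first function is $O(\varepsilon^2|\ln\varepsilon|^p)$, so
Theorem~\ref{th:main} is false for $0\le p<1$. We do not know whether $p=1$ is admissible
in the first function.

\section{Appendix: perturbation theory and a maximal inequality}

Let $B$ be symmetric and $A$-compact. Then $A_t$ is self-adjoint on $D(A)$ for real $t$, and
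has the same essential spectrum as $A$. Let $\lambda_0\in\sigma_{\rm d}(A_{t_0})$. For $z$
near $t_0$, the spectrum of $A_z$ near $\lambda_0$ is given by finitely many holomorphic
functions, real on the real axis. For $z\ne t_0$, their values are distinct, with constant
multiplicities. The corresponding Riesz projections are holomorphic with values in
$\mathcal L(\cH,D(A))$, and the nilpotent parts vanish
\cite[Sections~IV.5 and VII.1--VII.3]{Kato}.

The operator $B$ is compact from $D(A)$ to $\cH$ and, by duality, from $\cH$ to $D(A)'$.
Real interpolation preserves compactness \cite{Hayakawa}, so $B$ is compact from $Q$ to
$Q'$.

\begin{lemma}\label{lem:max}
Let $h\ge0$ be harmonic on $\{|z|<\rho,\ \im z>0\}$. For every $\alpha>0$,
$$
\Big|\Big\{t\in(-\tfrac\rho4,\tfrac\rho4):\ \sup_{0<\delta\le\rho/4}h(t+i\delta)>\alpha
\Big\}\Big|\le C\rho\,\frac{h(i\rho/2)}{\alpha},
$$
where $C$ is an absolute constant.
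\end{lemma}

\begin{proof}
A nonnegative harmonic function $u$ on the unit disc is the Poisson integral of a positive
measure of mass $u(0)$. Its nontangential maximal function, for a fixed aperture, exceeds
$\alpha$ on a set of measure at most $Cu(0)/\alpha$ \cite[Chapters~7 and~11]{Rudin}.

By scaling, take $\rho=1$. Let $\Phi$ map the half-disc conformally onto the unit disc, with
$\Phi(i/2)=0$. By reflection, $\Phi$ extends conformally across $(-1,1)$. It is thus
bi-Lipschitz on $[-1/4,1/4]$, and
$$
|\Phi(t+i\delta)-\Phi(t)|\le C\delta\le C'(1-|\Phi(t+i\delta)|)
$$
for $|t|\le1/4$ and $0<\delta\le1/4$. It remains to take $u=h\circ\Phi^{-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AENSS} M.~Aizenman, A.~Elgart, S.~Naboko, J.~H. Schenker and G.~Stolz,
\emph{Moment analysis for localization in random Schr\"odinger operators},
Invent. Math. 163 (2006).

\bibitem{BE} M.~Sh. Birman and S.~B. \`Entina,
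\emph{The stationary method in the abstract theory of scattering},
Math. USSR Izv. 1 (1967).

\bibitem{BBL} L.~Boulton, N.~Boussa\"id and M.~Lewin,
\emph{Generalised Weyl theorems and spectral pollution in the Galerkin method},
J. Spectr. Theory 2 (2012).

\bibitem{BL} L.~Boulton and M.~Levitin,
\emph{On approximation of the eigenvalues of perturbed periodic Schr\"odinger operators},
J. Phys. A 40 (2007).

\bibitem{dB} L.~de Branges, \emph{Perturbations of self-adjoint transformations},
Amer. J. Math. 84 (1962).

\bibitem{CEM1} E.~Canc\`es, V.~Ehrlacher and Y.~Maday,
\emph{Periodic Schr\"odinger operators with local defects and spectral pollution},
SIAM J. Numer. Anal. 50 (2012).

\bibitem{CEM2} E.~Canc\`es, V.~Ehrlacher and Y.~Maday,
\emph{Non-consistent approximations of self-adjoint eigenproblems: Application to the
supercell method}, arXiv:1205.0331.

\bibitem{DP} E.~B. Davies and M.~Plum, \emph{Spectral pollution},
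IMA J. Numer. Anal. 24 (2004).

\bibitem{Hayakawa} K.~Hayakawa,
\emph{Interpolation by the real method preserves compactness of operators},
J. Math. Soc. Japan 21 (1969).

\bibitem{HS} J.~Hinchcliffe and M.~Strauss,
\emph{Spectral enclosure and superconvergence for eigenvalues in gaps}, arXiv:1401.4066.

\bibitem{JS} Z.~Jia and G.~W. Stewart,
\emph{An analysis of the Rayleigh--Ritz method for approximating eigenspaces},
Math. Comp. 70 (2001).

\bibitem{Kato49} T.~Kato, \emph{On the upper and lower bounds of eigenvalues},
J. Phys. Soc. Japan 4 (1949).

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed.,
Springer, 1976.

\bibitem{LS} M.~Lewin and \'E.~S\'er\'e, \emph{Spectral pollution and how to avoid it},
Proc. London Math. Soc. 100 (2010).

\bibitem{Mathias} R.~Mathias,
\emph{Quadratic residual bounds for the Hermitian eigenvalue problem},
SIAM J. Matrix Anal. Appl. 19 (1998).

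\bibitem{Rudin} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{Shao} N.~Shao, \emph{Stabilizing the Rayleigh--Ritz procedure by randomization},
arXiv:2604.01037.

\bibitem{Simon} B.~Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. 7 (1982).

\bibitem{SW} B.~Simon and T.~Wolff,
\emph{Singular continuous spectrum under rank one perturbations and localization for random
Hamiltonians}, Comm. Pure Appl. Math. 39 (1986).

\bibitem{Strauss} M.~Strauss, \emph{A new approach to spectral approximation},
arXiv:1403.7120.

\bibitem{Wegner} F.~Wegner, \emph{Bounds on the density of states in disordered systems},
Z. Phys. B 44 (1981).

\end{thebibliography}
\end{document}
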